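# The lozenge waterfall: sharp localization, the barcode conjecture, and the edge process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knizel and Petrov proved that, for fixed $q$, the paths of a $q$-Racah random lozenge tiling of a large hexagon concentrate in a band. They conjectured that inside the band the tiling converges to a two-periodic determinantal "barcode" process. We determine, up to constant factors, the probability of a defect at every site of every hexagon. We prove the barcode conjecture, with a closed formula for the kernel and an exponential rate in total variation. We also find the local limit at the boundary of the band and the exact $(\log L)^{1/3}$ growth of the maximal height fluctuation on the center line.

## 1. Introduction

### 1.1 The model

Fix $q\in(0,1)$, $\kappa=\mathbf i q^\sigma$ with $\sigma\in\mathbb R$, and integers $N\ge1$, $0<S<T$. A lozenge tiling of the hexagon with sides $N,T-S,S$ is a family of paths $x_1(t)<\dots<x_N(t)$, $0\le t\le T$, with increments $0$ or $1$, $x_i(0)=i-1$ and $x_i(T)=S+i-1$. We use the coordinate $u=x+\sigma-(S+t-1)/2$ and put
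$$c(u)=q^{-u}+q^{u},\qquad y(u)=q^{-u}-q^{u},\qquad a=\sigma+\tfrac{N-S}2,\qquad b=a+S-\tfrac T2 .$$
The *sites* at time $t$ form the lattice $\mathbb L_t=a+\frac{N-1-t}2+\mathbb Z$. Let $X_t\subset\mathbb L_t$ be the set of occupied sites. Paths make steps $\pm\frac12$, and a down step is a square lozenge. The $q$-Racah measure $\mathbb P$ of [BGR] gives each unoccupied site of the hexagon (a *hole*, or horizontal lozenge) the weight $\mathbf i\,c(u)$. Equivalently,
$$\mathbb P(X_0,\dots,X_T)\propto\prod_t\prod_{u\in X_t}c(u)^{-1}.$$

The slice of the hexagon at time $t$ is $I_t=J_1(t)\cap J_2(t)$, where
$$J_1(t)=\{u:|u-a|<\tfrac{N+t}2\},\qquad J_2(t)=\{u:|u-b|<\tfrac{N+T-t}2\}.$$
The *band* $\mathcal B_t$ is the closed interval of length $N$ in $\overline{I_t}$ whose midpoint is closest to $0$. The *block* $B_t$ is a set of $N$ consecutive sites of $I_t$ whose midpoint is closest to $0$. Put
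$$t_l=2|a|,\qquad t_r=T-2|b|,\qquad\text{so that}\qquad t_r-t_l=2\min(S,\,T-S,\,N+2\sigma,\,T-N-2\sigma).$$
Then $\mathcal B_t=[-N/2,N/2]$ exactly when $t_l\le t\le t_r$. This part of the band is the *waterfall*.

We write $r_+=\max(r,0)$ and $(z)_n=(z;q)_n$. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend **only on $q$**.

### 1.2 Previous results

Borodin, Gorin and Rains [BGR] introduced the model, showed that each slice is an orthogonal polynomial ensemble, and observed the waterfall in simulations.

The best previous result I know for fixed $q$ is the main theorem of Knizel and Petrov [KP, Theorems 1.4 and 5.11]. Let the sides grow proportionally to $L$. Then the one-slice correlation kernel tends to the identity at macroscopic points inside the waterfall, and to zero at macroscopic points outside the band. Defects at distance at least $\varepsilon L$ from the boundary have probability at most $e^{-cL}$, for an unspecified $c=c(\varepsilon)>0$.

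That paper leaves open:

- the barcode conjecture (Conjecture 1.5, which combines Conjectures 7.2, 7.6 and 7.7);
- exponential decay of barcode correlations, and subpolynomial height fluctuations (§§7.4–7.5);
- the "thin waterfall" $1\ll T-N\ll N$ (Remark 3.2);
- the limit at the boundary of the waterfall, where the limiting Jacobi operator has many self-adjoint extensions (§1.2).

Nikitin [N] recently solved an analogous extension problem for the $q$-Krawtchouk ensemble, and notes that the $q$-Racah one was left open. Kernels built from theta functions or Ramanujan's function are known in other models [F, TK, CGO]. To my knowledge, none of the four problems has been solved before.

### 1.3 New results

Define
$$V(u)=2u^2-2\int_{\mathcal B_t}\max(|u|,|v|)\,dv-\frac12\sum_{i=1,2}\operatorname{dist}(-u,J_i(t))^2 .$$
For a site $u$ of $I_t$, let $u^*$ be a nearest site of $I_t$ such that exactly one of $u,u^*$ belongs to $B_t$.

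**Theorem 1 (sharp localization).** Let $0<t<T$, let $u$ be a site of $I_t$, and put $d=\operatorname{dist}(u,\partial\mathcal B_t)$.

(a) $\mathbb P(u\in X_t\triangle B_t)\asymp q^{|V(u)-V(u^*)|+\left||u|-|u^*|\right|}$.

(b) This probability is at most $Cq^{d}$ if $u\in B_t$, and at most $Cq^{d^2+d}$ if $u\notin B_t$. When $t_l\le t\le t_r$, it is $\asymp q^d$ for $u\in B_t$, and $\asymp q^{2d^2+d}$ for $u\notin B_t$ with $-u\in I_t$.

(c) $\mathbb P(|X_t\setminus B_t|\ge m)\le Cq^{(m-2)^3/12}$ for $m\ge2$.

This contains the theorem of [KP], because a projection kernel satisfies $K(u,v)^2\le K(u,u)(1-K(u,u))$ for $u\ne v$. It replaces the scale $\varepsilon L$ by the lattice scale, gives the exact rates, and is uniform in $\kappa$ and in the shape of the hexagon.

In §3 we construct a Markov chain $\mathbb Q$ of $N$ nonintersecting paths. It depends only on $q$, $N$ and $a \bmod 1$, and it is invariant under even time shifts. Put
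$$\varepsilon(t_1,t_2)=q^{(t_1-t_l)/2}+q^{(t_r-t_2)/2}.$$

**Theorem 2 (stationary approximation).** For integers $t_l\le t_1\le t_2\le t_r$, the laws of $(X_{t_1},\dots,X_{t_2})$ under $\mathbb P$ and $\mathbb Q$ are at total variation distance at most $C\varepsilon(t_1,t_2)$.

To describe the barcode, put
$$\Theta(v)=\sum_{j\in\mathbb Z}(-1)^jq^{(v+j)^2},\quad \vartheta_s=\Theta(a-\tfrac s2),\quad Z=q^{1/8}\sum_{j\in\mathbb Z}q^{2(a+\frac14+\frac j2)^2},\quad D=Z\,(q)_\infty^3 .$$
Note that $\vartheta_{s+2}=-\vartheta_s$ and $Z\asymp1$. Define a symmetric kernel on $\mathbb Z$ by
$$\mathcal K_a(s,s)=\frac12+\frac{\vartheta_s\vartheta_{s-1}}{2D},\qquad
\mathcal K_a(s,t)=\frac{(-1)^{s-t}}{D}\,\frac{q^{\frac{t-s}4}\vartheta_s\vartheta_{t-1}-q^{\frac{s-t}4}\vartheta_{s-1}\vartheta_t}{q^{\frac{t-s}2}-q^{\frac{s-t}2}}\quad(s\ne t).$$
It depends on $a$ only modulo $1$, and $\mathcal K_{a-1/2}(s,t)=\mathcal K_a(s+1,t+1)$.

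**Theorem 3 (barcode).** (a) $\mathcal K_a$ is the kernel of a determinantal process on $\mathbb Z$. The process has average density $\frac12$. It is invariant under even shifts and, for every $q$ and $a$, not invariant under odd shifts. Its two-point covariances are $O(q^{|s-t|/2})$.

(b) Let $t_l\le t_1<t_2\le t_r$ be integers, $\ell=t_2-t_1$ and $d\ge0$. For $t_1<t\le t_2$ choose any sites $u_t\in\mathbb L_t$ with $|u_t|\le N/2-d$. Let $\eta_t$ be the indicator that a down step ends at $(t,u_t)$. The total variation distance between the $\mathbb P$-law of $\{t:\eta_t=1\}$ and the process in (a), restricted to $(t_1,t_2]$, is at most
$$C\big(\varepsilon(t_1,t_2)+\ell^2(1+d)\,q^d\big).$$

This applies to windows of macroscopic length, and to thin waterfalls.

**Corollary 4.** Conjectures 1.5, 7.2, 7.6 and 7.7 of [KP] hold, with $\mathcal K^{\rm barcode}=\mathcal K_\sigma$.

In Conjecture 1.5, time must be counted from some $t_0$ with $N+S+t_0$ even. The other parity gives the same process shifted by one.

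For the boundary of the waterfall put
$$\Phi(v)=\sum_{j\ge0}\frac{(-1)^jq^{(v+j)^2}}{(q)_j},\qquad \chi(v)=\frac{q^{1/8-v/2}\,\Phi(v)}{\sqrt{Z(q)_\infty}} .$$
Thus $\Phi(v)=q^{v^2}A_q(q^{2v})$, where $A_q$ is Ramanujan's function. For $r\in\mathbb Z$, let $\sum_m^{(r)}$ mean $\sum_{m<0}$ if $r\le0$, and $-\sum_{m\ge0}$ if $r>0$.

**Theorem 5 (edge).** Let $N$, $t_0-t_l$ and $t_r-t_0$ tend to infinity, with $a-t_0/2$ fixed modulo $1$. Label the site $\epsilon(N/2+v)$ at time $t_0+s$ by $(\epsilon,s,v)$, where $\epsilon=\pm1$.

(a) The steps of the paths near the two boundaries converge jointly to a determinantal process. For steps $e:(\epsilon,s-1,v)\to(\epsilon,s,w)$ and $e':(\epsilon',s'-1,v')\to(\epsilon',s',w')$, its kernel is
$$\frac1{Z(q)_\infty}\sum_m^{(s'-s)}(\epsilon\epsilon')^m q^{(2m+1)(s'-s)/4}\,\Phi(w-\tfrac m2)\,\Phi(v'-\tfrac m2).$$

(b) The occupied sites at time $t_0$ converge to the determinantal process with kernel
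$$K^{\epsilon\epsilon'}(v,w)=\sum_{m\ge1}(\epsilon\epsilon')^m\chi(v+\tfrac m2)\chi(w+\tfrac m2).$$

(c) The two boundaries are not asymptotically independent, and $K^{++}$ is not a projection.

So the kernel at one boundary is not a spectral projection of any self-adjoint extension in $\ell^2(\mathbb Z)$, contrary to the expectation in [KP, §1.2].

**Theorem 6 (height).** Let $h_t=\#\{u\in X_t:u>0\}-N/2$. If $\kappa$ is fixed and $\ell=t_r-t_l\to\infty$, then, in probability,
$$\frac{\max_{t_l\le t\le t_r}|h_t|}{(\log \ell)^{1/3}}\longrightarrow\Big(\frac{3}{4\log(1/q)}\Big)^{1/3}.$$

We do not identify local limits at bounded distance from the two ends $t_l,t_r$. Theorem 1 does apply there.

**Method and credit.** The obstacle in [KP] is the unbounded inverse of a limiting transfer operator. We observe that this operator is already the exact, time-independent transfer operator of the finite hexagon. The hexagon is then an explicit tilt of the $N$-particle ground-state chain $\mathbb Q$, and $N\to\infty$ can be taken last.

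The eigenfunctions are the $q^{-1}$-Hermite functions of Askey and Ismail–Masson [IM], which also appear in [KP, Appendix A]. Writing such functions as sums of shifted Gaussians follows the $q$-oscillator literature [K]. Their theta and Ramanujan asymptotics are due to Ismail and Zhang; see [Z]. We reprove what we need.

## 2. The one-particle operator

Put $U(u,v)=\mathbf 1_{|u-v|=1/2}\,(c(u)c(v))^{-1/2}$ and $\lambda_n=q^{(2n+1)/4}$. Define
$$\phi_n(u)=\sum_{j=0}^n(-1)^j\binom nj_q q^{(u-\frac n2+j)^2},\qquad \psi_n(u)=\sqrt{\frac{\lambda_n\,c(u)}{Z\,(q)_n}}\;\phi_n(u),$$
and $\phi_{-1}=0$. Clearly $\phi_n(-u)=(-1)^n\phi_n(u)$.

**Lemma 2.1.** We have
$$\phi_n(u+\tfrac12)+\phi_n(u-\tfrac12)=\lambda_nc(u)\phi_n(u),\tag{1}$$
$$\lambda_n\,y\,\phi_n=\phi_{n+1}+(1-q^n)\phi_{n-1},\tag{2}$$
$$2\phi_n(u+\tfrac12)=\lambda_nc(u)\phi_n(u)+(1-q^n)\phi_{n-1}(u)-\phi_{n+1}(u).\tag{3}$$
Moreover $U\psi_n=\lambda_n\psi_n$, and $(\psi_n)_{n\ge0}$ is an orthonormal basis of each $\ell^2(\mathbb L_t)$.

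*Proof.* Let $\gamma_j=q^{(u-\frac{n+1}2+j)^2}$. Each of the quantities
$$\phi_n(u+\tfrac12),\qquad \lambda_nq^{u}\phi_n(u),\qquad \lambda_nq^{-u}\phi_n(u)$$
has the form $\sum_j(-1)^j\binom nj_q\xi_j$, with $\xi_j=\gamma_{j+1}$, $q^{n-j}\gamma_{j+1}$ and $q^j\gamma_j$ respectively. Use the identities $(1-q^{n-j})\binom nj_q=(1-q^n)\binom{n-1}j_q$ and $\binom n{j-1}_q+q^j\binom nj_q=\binom{n+1}j_q$, and then the symmetry $u\to-u$. This gives
$$\phi_n(u\pm\tfrac12)-\lambda_nq^{\pm u}\phi_n(u)=\pm(1-q^n)\phi_{n-1}(u),\qquad
\phi_n(u\pm\tfrac12)-\lambda_nq^{\mp u}\phi_n(u)=\mp\phi_{n+1}(u).$$
Sums and differences of these give (1)–(3).

By (1), $U\psi_n=\lambda_n\psi_n$. So the $\psi_n$ are eigenvectors of the bounded symmetric operator $U^2$ on $\ell^2(\mathbb L_t)$, with distinct eigenvalues, and hence they are orthogonal.

Let $H_n=\sum_{\mathbb L_t}c\,\phi_n^2$. Evaluating $\sum c\,y\,\phi_n\phi_{n-1}$ by (2) in two ways gives $\lambda_nH_n=(1-q^n)\lambda_{n-1}H_{n-1}$. Completing the square gives $\lambda_0H_0=Z$. Hence $\|\psi_n\|=1$.

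The squared Hilbert–Schmidt norm of $U:\ell^2(\mathbb L_t)\to\ell^2(\mathbb L_{t+1})$ is
$$\sum_{u\in a+\frac12\mathbb Z}\frac1{c(u)c(u+\frac12)}=\frac{q^{1/2}}{1-q}\sum_u\Big(\frac1{1+q^{2u+1}}-\frac1{1+q^{2u}}\Big)=\frac{q^{1/2}}{1-q}=\sum_n\lambda_n^2 .$$
So $Uf=0$ whenever $f$ is orthogonal to all $\psi_n$. But then $|f|/\sqrt c$ is constant, and $f\in\ell^2$ forces $f=0$. ∎

**Lemma 2.2.** For $n\ge0$ and $u\in\mathbb R$,
$$|\phi_n(u)|\le Cq^{(|u|-n/2)_+^2},\qquad (q)_\infty\phi_n(u)=\Theta(u-\tfrac n2)+O(q^{n/2-|u|}).\tag{4}$$
For fixed $v$, $\phi_n(\frac n2+v)\to\Phi(v)$ as $n\to\infty$.

*Proof.* The first bound and the limit follow from $\binom nj_q\le1/(q)_\infty$ and $\binom nj_q\to1/(q)_j$. For $0\le j\le n$,
$$(q)_\infty\binom nj_q=\frac{(q^{j+1})_\infty(q^{n-j+1})_\infty}{(q^{n+1})_\infty}=1+O(q^j+q^{n-j}).$$
The last estimate also holds for all other $j\in\mathbb Z$, where the binomial vanishes. Now use $\sum_{j\in\mathbb Z}q^{\pm j+(v+j)^2}=O(q^{\mp v})$ with $v=u-n/2$. ∎

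## 3. The hexagon as a tilt of a stationary chain

For ordered $N$-point sets $X\subset\mathbb L_t$ and $Y\subset\mathbb L_{t+1}$, write $U(X,Y)=\det[U(u_i,v_j)]$. Two steps of size $\frac12$ cannot cross, so this determinant equals $\prod_iU(u_i,v_i)$. Hence
$$\mathbb P(X_0,\dots,X_T)\propto\prod_t U(X_t,X_{t+1}).$$

Let $\Psi(X)=\det[\psi_{i-1}(u_j)]_{i,j=1}^N$ and $\Lambda=\lambda_0\cdots\lambda_{N-1}$. By (2), $\phi_n$ is $q^{u^2}$ times a polynomial in $y$ of degree $n$ with positive leading coefficient. So $\Psi(X)$ is a positive multiple of
$$\prod_i\sqrt{c(u_i)}\,q^{u_i^2}\prod_{i<j}\big(y(u_j)-y(u_i)\big)>0 .$$
By Lemma 2.1 and the Cauchy–Binet formula,
$$\mathbb Q(X_{t_1},\dots,X_{t_2})=\Lambda^{t_1-t_2}\,\Psi(X_{t_1})\prod_{t=t_1}^{t_2-1}U(X_t,X_{t+1})\;\Psi(X_{t_2})\tag{5}$$
is a consistent family of probability measures. This defines $\mathbb Q$.

For an interval $J=(\alpha,\beta)$ put
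$$g_J(u)=(q^{\frac12+\beta-u})_\infty\,(q^{\frac12-\alpha+u})_\infty\,(-q^{\frac12+\beta+u})_\infty\,(-q^{\frac12-\alpha-u})_\infty .$$
The endpoints of $J_i(t)$ lie in $\mathbb L_t+\frac12$. So $g_{J_i(t)}$ is positive at the sites of $J_i(t)$ and zero at all other sites.

**Lemma 3.1.** On $(X_{t_1},\dots,X_{t_2})$,
$$\frac{d\mathbb P}{d\mathbb Q}\propto\prod_{u\in X_{t_1}}g_{J_1(t_1)}(u)\prod_{u\in X_{t_2}}g_{J_2(t_2)}(u).$$

For $t_1=t_2$ this is a form of [BGR, Theorem 4.1].

*Proof.* Let $\mathcal V_J=g_J\cdot\operatorname{span}(\psi_0,\dots,\psi_{N-1})$ and $J^+=(\alpha-\frac12,\beta+\frac12)$. We claim that $U\mathcal V_J\subset\mathcal V_{J^+}$.

An element of $\mathcal V_J$ is $\sqrt c\,f$, where $f=q^{u^2}g_J\,P(y)$ and $\deg P<N$. Put $z=q^u$ and
$$R(z)=z\,(1-q^\beta/z)(1+q^{-\alpha}/z)\,P(q^{-1/2}z^{-1}-q^{1/2}z).$$
Directly from the definition of $g_J$,
$$f(u+\tfrac12)=q^{u^2+\frac14}g_{J^+}(u)R(z),\qquad f(u-\tfrac12)=-q^{u^2+\frac14}g_{J^+}(u)R(-1/z).$$
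Therefore
$$U(\sqrt c\,f)=\sqrt c\;q^{u^2+\frac14}g_{J^+}\,\frac{R(z)-R(-1/z)}{z+1/z}.$$
The numerator vanishes at $z=\pm\mathbf i$. So the fraction is a Laurent polynomial with exponents in $[1-N,N-1]$, invariant under $z\to-1/z$. It is thus a polynomial in $y=1/z-z$ of degree less than $N$. This proves the claim.

The space $\mathcal V_{J_1(0)}$ consists of all functions supported on $X_0$. Hence the $N$ functions $U^{t}(u,\cdot)$, $u\in X_0$, lie in $\mathcal V_{J_1(t)}$. By Cauchy–Binet, the total weight of path families from $X_0$ to $X_{t_1}$ is the determinant of these functions on $X_{t_1}$. It is therefore a constant times $\Psi(X_{t_1})\prod_{X_{t_1}}g_{J_1(t_1)}$. Argue in the same way backwards from time $T$, and compare with (5). ∎

## 4. Proof of Theorem 1

Fix $t$ and drop it from the notation. By Lemma 3.1, the law of $X$ is
$$\pi(X)\propto\prod_{u\in X}w(u)\prod_{\substack{u,v\in X\\u<v}}(y(u)-y(v))^2,\qquad w=c\,q^{2u^2}g_{J_1}g_{J_2}.$$
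Everything in this section also applies to $\mathbb Q$, with $J_1=J_2=\mathbb R$ and $g_{\mathbb R}=1$.

**Lemma 4.1.** Let $X$ be a set of $N$ sites of the slice. Put $k=|X\setminus B|$, $\zeta=\mathbf 1_X-\mathbf 1_B$ and $\nu(r)=\sum_{|u|>r}\zeta(u)$. Then
$$\frac{\pi(X)}{\pi(B)}=q^{\mathcal E(X)+O(k)},\qquad\text{where}\qquad \mathcal E(X)=\sum_u\zeta(u)V(u)+\int_0^\infty\nu(r)^2\,dr .$$

*Proof.* For real $r$,
$$(-q^{\frac12-r})_\infty\asymp q^{-\sum_{j\ge0}(r-j-\frac12)_+}\asymp q^{-r_+^2/2}.\tag{6}$$
So on the slice $w(u)\asymp q^{W(u)-|u|}$, where $W(u)=2u^2-\frac12\sum_i\operatorname{dist}(-u,J_i)^2$. Also
$$|y(u)-y(v)|=q^{-\max(|u|,|v|)}\,(1-q^{|u-v|})(1+q^{|u+v|}).$$
The product of the last two factors over any set of sites $v\ne u$ is $\asymp1$. Passing from $B$ to $X$ by moving $k$ particles one at a time, we get $\pi(X)/\pi(B)=q^{H(X)-H(B)+O(k)}$, where
$$H(X)=\sum_{u\in X}W(u)-\sum_{u,v\in X}\max(|u|,|v|).$$
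Now
$$H(X)-H(B)=\sum_u\zeta(u)\Big(W(u)-2\sum_{v\in B}\max(|u|,|v|)\Big)-\sum_{u,v}\zeta(u)\zeta(v)\max(|u|,|v|).$$

The function $v\mapsto\max(|u|,|v|)$ is even, 1-Lipschitz, and piecewise linear with at most two kinks. The unit cells around the sites of $B$ form either $\mathcal B$, or a translate of $\mathcal B=[-N/2,N/2]$ by at most $\frac12$. By the midpoint rule, the large bracket is $V(u)+O(1)$.

Since $\sum\zeta=0$, we may replace $-\max$ by $\min$ in the last sum, which then equals $\int\nu^2$. ∎

The process $X$ is determinantal. Its kernel is the orthogonal projection onto $\{\sqrt w\,P(y):\deg P<N\}$. By Lagrange interpolation, this space is the graph of the map $A:\ell^2(B)\to\ell^2(B^c)$ with entries
$$A(v,u)=\sqrt{\frac{w(v)}{w(u)}}\prod_{u'\in B\setminus\{u\}}\frac{y(v)-y(u')}{y(u)-y(u')}.$$
The projection onto a graph has diagonal blocks $(1+A^*A)^{-1}$ and $A(1+A^*A)^{-1}A^*$. Hence, for $u\in B$ and $v\notin B$,
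$$\pi(u\notin X)=\langle A\mathbf 1_u,(1+AA^*)^{-1}A\mathbf 1_u\rangle,\qquad
\pi(v\in X)=\langle A^*\mathbf 1_v,(1+A^*A)^{-1}A^*\mathbf 1_v\rangle.\tag{7}$$
So, provided $\sum_{u,v}A(v,u)^2\le C$,
$$\pi(u\notin X)\asymp\sum_vA(v,u)^2,\qquad \pi(v\in X)\asymp\sum_uA(v,u)^2.\tag{8}$$
By Lemma 4.1, for $v$ in the slice,
$$A(v,u)^2=\frac{\pi(B\cup\{v\}\setminus\{u\})}{\pi(B)}\asymp q^{V(v)-V(u)+\left||v|-|u|\right|}.\tag{9}$$
Since $0<t<T$, the slice contains a site outside $B$ and adjacent to it.

*Case 1: $t_l\le t\le t_r$.* Here $|u|\le N/2\le|v|$ for $u\in B$ and $v\notin B$. Evaluating the integral in $V$ gives
$$V(u)-V(0)=2(|u|-\tfrac N2)_+^2-\frac12\sum_i\operatorname{dist}(-u,J_i)^2 .$$
This vanishes on $\mathcal B$. At distance $d$ outside $\mathcal B$ it lies in $[d^2,2d^2]$, and it equals $2d^2$ if $-u\in I_t$. Thus (9) reads
$$A(v,u)^2\asymp q^{V(v)-V(0)+|v|-N/2}\cdot q^{N/2-|u|}.\tag{10}$$
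Each of the two factors has sum $\asymp1$, so (8) applies. As $|u^*|=N/2+O(1)$ and $V(u^*)=V(0)+O(1)$, this gives (a) and (b).

*Case 2: all other $t$.* Let $\alpha'\le\alpha$ be the left endpoints of the two intervals $J_i$. By the reflection $u\to-u$ we may assume $\alpha>-N/2$. Then $\mathcal B=[\alpha,R]$ with $R=\alpha+N>|\alpha|$. For $u\ge\alpha$, the point $-u$ lies to the left of the right endpoints of both $J_i$. Therefore
$$V'(u)=4u-2\operatorname{sgn}(u)\,\big|\mathcal B\cap[-|u|,|u|]\big|-(u+\alpha)_+-(u+\alpha')_+ .$$
Checking the ranges $\alpha\le u\le|\alpha|$ and $u\ge|\alpha|$ separately, we find
$$V'(u)=2(u-R)_++(u+\alpha)_+-(u+\alpha')_+\ \ge\ 2(u-R)_+ .$$
In particular $V$ is nondecreasing on the slice. Sites of $B$ have $|u|\le R-\frac12$, and the other sites of the slice have $v\ge R+\frac12$.

So the sum of (9) over $v$ is comparable to its term $v=R+\frac12$. The sum over $u$ is comparable to its term $u=R-\frac12$. The double sum is bounded, and (8) gives (a). Part (b) follows from $R-|u|\ge d$ for $u\in B$, and from $V(v)-V(R)\ge(v-R)^2$ for $v>R$.

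*Proof of (c).* We may take $m$ to be an integer. By Hadamard's inequality and (b), $m$ given sites outside $B$, at distances $d_1\le\dots\le d_m$ from the band, are all occupied with probability at most $\prod_jCq^{d_j^2+d_j}$. Since $d_j\ge(j-2)_+/2$, we have $\sum d_j^2\ge(m-2)^3/12$. The sum of $\prod_jCq^{d_j}$ over all finite sets of sites is bounded. ∎

## 5. Proof of Theorem 2

Let $J$ be one of the intervals $J_i(t)$, and suppose it contains $(-N/2-\delta,N/2+\delta)$ for some $\delta\ge0$. For a site $u$ put $r=|u|-N/2$. We claim that
$$|g_J(u)-1|\le Cq^{\delta-r-r_+^2/2}.\tag{11}$$
If $r\le\delta$, all four exponents in $g_J$ are at least $\frac12+\delta-r$, so $g_J(u)=1+O(q^{\delta-r})$. If $r>\delta$, the product of the first two factors lies in $[0,1]$. Of the other two, one is bounded and the other is $O(q^{-r^2/2})$ by (6). This proves (11).

Let $f=|g_J-1|$ and $\Pi=\prod_{u\in X_t}(1+f(u))$. By §4, $\mathbb Q(u\in X_t)\le Cq^{2r_+^2}$. Expanding the product and using Hadamard's inequality,
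$$\mathbb E_{\mathbb Q}\Pi^2\le\exp\sum_u\big(2f(u)+f(u)^2\big)\,\mathbb Q(u\in X_t)\le \exp(Cq^\delta).$$

Apply this to $J_1(t_1)$ with $\delta=(t_1-t_l)/2$, and to $J_2(t_2)$ with $\delta=(t_r-t_2)/2$. Call the two products $\Pi_1$ and $\Pi_2$. Let $G$ be the right side of Lemma 3.1. Then $|G-1|\le\Pi_1\Pi_2-1$, so Cauchy–Schwarz gives $\mathbb E_{\mathbb Q}|G-1|\le C\varepsilon(t_1,t_2)$. Finally,
$$\mathbb E_{\mathbb Q}\big|G/\mathbb E_{\mathbb Q}G-1\big|\le2\,\mathbb E_{\mathbb Q}|G-1|.\qquad∎$$

For Corollary 4 we also need a relative estimate.

**Lemma 5.1.** If $\delta=\frac12\min(t-t_l,t_r-t)\to\infty$, then $\mathbb P(u\notin X_t)/\mathbb Q(u\notin X_t)\to1$ uniformly in $u\in B_t$.

*Proof.* Let $g=g_{J_1(t)}g_{J_2(t)}$. The matrices of §4 for the two measures satisfy $A_{\mathbb P}(v,u)=\sqrt{g(v)/g(u)}\,A_{\mathbb Q}(v,u)$. Put $r=|v|-N/2\ge0$. By (11),
$$g(u)=1+O(q^\delta),\qquad (\sqrt{g(v)}-1)^2\le|g(v)-1|\le Cq^{\delta-2r-r^2}.$$
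By (10), $A_{\mathbb Q}(v,u)^2\le Cq^{2r^2}\|A_{\mathbb Q}\mathbf 1_u\|^2$. Hence $\|(A_{\mathbb P}-A_{\mathbb Q})\mathbf 1_u\|=o(\|A_{\mathbb Q}\mathbf 1_u\|)$ uniformly in $u$. Summing squares over $u$ gives $\|A_{\mathbb P}-A_{\mathbb Q}\|\to0$. Now use (7). ∎

## 6. Proof of Theorem 3

### 6.1 The kernel of the steps

A step $e$ *at time $s$* goes from $e^-\in\mathbb L_{s-1}$ to $e^+=e^-\pm\frac12$. Put
$$F_n(u,v)=\frac{\phi_n(u)\phi_n(v)}{Z\,(q)_n}\quad(n\ge0),\qquad F_n=0\quad(n<0).$$

**Lemma 6.1.** Under $\mathbb Q$, the steps of the paths form a determinantal process. For $e$ at time $s$ and $e'$ at time $t$, its kernel is
$$K_N(e,e')=\sum_m^{(t-s)}q^{(2m+1)(t-s)/4}\,F_{N+m}(e^+,e'^-).\tag{12}$$

*Proof.* We use the Eynard–Mehta theorem [BR, J] in the following form. Consider a probability measure on $N$-subsets of countable layers $1,\dots,\ell$, proportional to
$$\det[f_n(e^1_j)]\prod_k\det[W(e^k_i,e^{k+1}_j)]\,\det[g_n(e^\ell_j)].$$
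Suppose all sums converge absolutely and $f_nW^{\ell-1}g_{n'}=G_n\mathbf 1_{n=n'}$. Then the measure is determinantal, and for $e,e'$ in layers $k,k'$ its kernel is
$$\sum_nG_n^{-1}(W^{\ell-k}g_n)(e)\,(f_nW^{k'-1})(e')-\mathbf 1_{k<k'}W^{k'-k}(e,e').$$

Take the layers to be the sets of steps at consecutive times, and write $U(e)=U(e^-,e^+)$. Then (5) has this form with
$$f_n(e)=\psi_n(e^-)U(e),\quad W(e,e')=\mathbf 1_{e^+=e'^-}U(e'),\quad g_n(e)=\psi_n(e^+),\quad G_n=\lambda_n^\ell .$$
The kernel is therefore
$$U(e')\Big[\sum_{n<N}\lambda_n^{t-s-1}\psi_n(e^+)\psi_n(e'^-)-\mathbf 1_{s<t}\,U^{t-s-1}(e^+,e'^-)\Big].$$
By completeness, for $s<t$ the bracket is minus the sum of the same terms over $n\ge N$. Also
$$U(e')\psi_n(e^+)\psi_n(e'^-)=\lambda_n\sqrt{c(e^+)/c(e'^+)}\,F_n(e^+,e'^-).$$
Removing the conjugation factor $\sqrt{c(e^+)/c(e'^+)}\,q^{N(t-s)/2}$ gives (12). ∎

### 6.2 The limit inside the band

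Let $e_t$ be the down step ending at $u_t=a+\frac{N-1-t}2+j_t$, where $j_t\in\mathbb Z$ and $|u_t|\le N/2-d$. We claim that
$$(-1)^{s+t+j_s+j_t}K_N(e_s,e_t)=\mathcal K_a(s,t)+O\big((1+d)\,q^{d+|s-t|/4}\big).\tag{13}$$
By (4), the boundedness of $\Theta$, and $d\le N/2$, for all $m\in\mathbb Z$ we have
$$(-1)^{j_s+j_t}F_{N+m}(u_s,u_t+\tfrac12)=D^{-1}\vartheta_{s+m+1}\vartheta_{t+m}+O\big(\min(1,q^{d+m/2})\big).$$
This includes the case $N+m<0$, where the minimum equals $1$.

*Off the diagonal.* Let $s\ne t$ and $\tau=q^{(t-s)/4}$. In (12) the errors sum to at most
$$Cq^{|s-t|/4}\sum_{j\ge0}\min(q^{j/2},q^d),$$
which is the error in (13). The product $\vartheta_{s+m+1}\vartheta_{t+m}$ equals $\vartheta_s\vartheta_{t-1}$ for odd $m$, and $-\vartheta_{s-1}\vartheta_t$ for even $m$. Summing two geometric series gives, for either sign of $t-s$,
$$\sum_m^{(t-s)}\tau^{2m+1}\vartheta_{s+m+1}\vartheta_{t+m}=\frac{\tau\,\vartheta_s\vartheta_{t-1}-\tau^{-1}\vartheta_{s-1}\vartheta_t}{\tau^2-\tau^{-2}} .$$
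This proves (13) for $s\ne t$.

*On the diagonal.* Multiply (3) by $\phi_n(u)/(2Z(q)_n)$ and sum over $n<N$. The last two terms telescope, so
$$K_N(e_s,e_s)=\frac12\sum_{n<N}\psi_n(u_s)^2-\frac{\phi_{N-1}(u_s)\phi_N(u_s)}{2Z(q)_{N-1}} .$$
By §4, the sum equals $\mathbb Q(u_s\in X_s)=1-O(q^d)$. By (4), the last fraction is $\vartheta_s\vartheta_{s+1}/(2D)+O(q^d)$. Since $\vartheta_{s+1}=-\vartheta_{s-1}$, (13) follows.

### 6.3 From kernels to total variation

**Lemma 6.2.** Let $K,K'$ be correlation kernels of determinantal processes on a set of size $\ell$, with $K$ Hermitian. The total variation distance between the processes is at most $C\ell^2\|K-K'\|$.

*Proof.* Fix an event. By inclusion–exclusion, its probability is a polynomial $f$ of degree at most $\ell$ in the entries of the kernel. By the Macchi–Soshnikov theorem [S], a Hermitian matrix $H$ is a correlation kernel if and only if $0\le H\le1$. So $0\le K\le1$, and $|f(H)|\le1$ for all such $H$.

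Let $\rho=\|K'-K\|>0$ and write $K'-K=E_1+\mathbf iE_2$ with $E_1,E_2$ Hermitian. Put $H_0=\frac12$ and $H_j=\frac12+E_j/(2\rho)$ for $j=1,2$. The polynomial
$$p(z_0,z_1,z_2)=f\Big(K+\sum_jz_j(H_j-K)\Big)$$
has degree at most $\ell$, and by convexity it is bounded by $1$ on $[0,\frac13]^3$.

Bernstein's inequality says that a polynomial of degree at most $\ell$, bounded by $1$ on $[-1,1]$, is bounded at $w\in\mathbb C$ by $\max_\pm|w\pm\sqrt{w^2-1}|^\ell$. Applying it in each variable gives $|p|\le C$ when $\max|z_j|\le\ell^{-2}$.

Now $f(K')=p(z)$ for $z=2\rho(-1-\mathbf i,1,\mathbf i)$. If $3\rho\le\ell^{-2}$, the Schwarz lemma gives $|p(z)-p(0)|\le C\ell^2\rho$. Otherwise the claim is trivial. ∎

### 6.4 Conclusion of the proof

(a) Fix $a$, take $|u_t|\le1$, and let $N\to\infty$ in (13). The correlation functions of $\eta$ under $\mathbb Q$ converge to the principal minors of $\mathcal K_a$, so the process exists.

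From $\vartheta_{s+2}=-\vartheta_s$ we get $\mathcal K_a(s+2,t+2)=\mathcal K_a(s,t)$ and $\mathcal K_a(0,0)+\mathcal K_a(1,1)=1$. The covariance of two distinct sites is $-\mathcal K_a(s,t)^2=O(q^{|s-t|/2})$.

Suppose the process were invariant under the unit shift. Its density would be constant, so $\vartheta_0\vartheta_1=0$. The nonnegative quantity
$$\mathcal K_a(s,s+1)=\frac{q^{1/4}\vartheta_s^2+q^{-1/4}\vartheta_{s+1}^2}{D\,(q^{-1/2}-q^{1/2})}\tag{14}$$
would also be constant, so $\vartheta_0^2=\vartheta_1^2$. Hence $\vartheta_0=\vartheta_1=0$. But by the Jacobi triple product, the real zeros of $\Theta$ are exactly $\frac12+\mathbb Z$, a contradiction. In particular, (14) is never zero.

(b) Theorem 2 lets us replace $\mathbb P$ by $\mathbb Q$. By the Schur test, the error matrix in (13) has norm $O((1+d)q^d)$. Apply Lemma 6.2. ∎

## 7. Proof of Corollary 4

**Convergence of the process.** If $N+S+t_0$ is even, then $a-t_0/2\equiv\sigma$ modulo $1$. Hence $\mathcal K_a(t_0+s,t_0+t)=\mathcal K_\sigma(s,t)$. Theorem 3 then gives convergence to the process with kernel $\mathcal K_\sigma$ along a horizontal line through any macroscopic point of the waterfall. Symmetry, the block Toeplitz property and the density $\frac12$ were proved above.

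**The series of Knizel and Petrov.** With $\theta_p(z)=(z;p)_\infty(p/z;p)_\infty$, they define
$$\mathcal F_{n/2}(x)=\sqrt{1-\kappa^{-2}q^{-2x}}\sum_{j=0}^n\frac{(-1)^jq^{-(j-n/2)/2}}{(q)_j(q)_{n-j}\,\theta_{\sqrt q}\big(|\kappa|q^{x+j-\frac n2+\frac12}\big)},\qquad x\in\tfrac12\mathbb Z .$$
For $s\ge t$, their kernel is the conjectural limit along even $N$ of
$$q^{\frac{N(s-t)}2}(-1)^{t-s}\sqrt{\frac{-\kappa^2q^{1-s}}{(1-\kappa^2q^{2-t})(1-\kappa^2q^{1-s})}}\;\sum_{n=0}^{N-1}(-q^{n/2})^{t-1-s}\,\frac{\mathcal F_{n/2}(\frac{1-s}2)\,\mathcal F_{n/2}(\frac{2-t}2)}{\|\mathcal F_{n/2}\|^2_{\ell^2(\mathbb Z)}}.\tag{15}$$
Along odd $N$ they conjecture the same limit at $(s+1,t+1)$.

The relation $\theta_{\sqrt q}(q^{m/2}z)=(-z)^{-m}q^{-m(m-1)/4}\theta_{\sqrt q}(z)$ gives
$$\mathcal F_{n/2}(x)=\frac{(-1)^{2x+n+1}q^{\sigma/2-\sigma^2}}{(q)_n\,\theta_{\sqrt q}(|\kappa|)}\sqrt{c(x+\sigma)}\,\phi_n(x+\sigma).$$
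The factor $\theta_{\sqrt q}(|\kappa|)$ cancels in (15), so its zeros are removable singularities. The normalized function is $\pm(-1)^{2x}\psi_n(x+\sigma)$.

Put $u_t=\sigma+\frac{1-t}2$. These are the sites of §6.2 for $a=\sigma+1-N/2$ and $j_t=0$. The square root in (15) equals $q^{(t-1-s)/4}\big(c(u_s)c(u_t+\frac12)\big)^{-1/2}$. Hence (15) is *exactly* $(-1)^{s-t}K_N(e_s,e_t)$.

By (13), it tends to $\mathcal K_\sigma(s,t)$ along even $N$, and to $\mathcal K_\sigma(s+1,t+1)$ along odd $N$. This proves Conjectures 7.2 and 7.7. The "two sums" of the divergent series in [KP] thus correspond to the two parities of the number of paths.

**Convergence of inverse Kasteleyn entries.** Conjecture 7.6 concerns the hexagon $N=S=4L$, $T=8L$. It asserts the entrywise convergence of
$$M_L(s,t)=\mathbf i^{t-s}q^{2L(s-t)}\,\mathrm{Kast}^{-1}(2L+s,3L;\,2L+t-1,3L).$$
We need two instances of Kenyon's formula, recorded in [KP, §§6.3–6.4]:

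- the principal minors of $M_L$ are the correlation functions of the square lozenges on the line $x=3L$;
- $\mathbf i\,c(u)\,\mathrm{Kast}^{-1}(t,x;t,x)$ is the probability of a hole at $(t,x)$.

By the first, the principal minors of $M_L$ converge to those of $M=\mathcal K_\sigma$. By the second and Lemma 5.1,
$$M_L(s,s+1)\sim\frac{q^{-N/2}}{c(u_s)}\sum_{n\ge N}\psi_n(u_s)^2=-K_N(e_s,e_{s+1})\longrightarrow M(s,s+1).$$
This limit is nonzero by (14). The minors of size at most two now give $M_L(s,t)\to M(s,t)$ for $|s-t|\le1$.

We proceed by induction on $t-s\ge2$. Put $\xi=M_L(s,t)$ and $\xi'=M_L(t,s)$. The $2\times2$ minor gives $\xi\xi'\to M(s,t)^2$.

Consider the graph on $\{s,\dots,t\}$ whose edges are the pairs $\{i,j\}\ne\{s,t\}$ with $M(i,j)\neq0$. Take a shortest path from $s$ to $t$ in it. The principal minor of $M_L$ on the vertices of this path has the form
$$p_0+p_1\xi+p_2\xi'+p_3\xi\xi',$$
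and the $p_i$ converge by the induction hypothesis. The path has no chords. So $p_1$ and $p_2$ have the same limit $p\ne0$, which is a signed product of the entries of $M$ along the path.

Thus $p_1\xi$ and $p_2\xi'$ have sum tending to $2pM(s,t)$ and product tending to $p^2M(s,t)^2$. Both therefore tend to $pM(s,t)$, and $\xi,\xi'\to M(s,t)$. ∎

As a numerical check, the closed formula gives $\mathcal K_\sigma(0,0)\approx0.34517$ for $q=\frac17$, $\kappa=4.3\mathbf i$. For $q=\frac13$, $\kappa=2\mathbf i$ it gives $\mathcal K_\sigma(0,0)\approx0.43592$ and $\mathcal K_\sigma(6,1)\approx0.01901$. These agree with the values in [KP, §§7.4–7.5].

## 8. Proof of Theorem 5

By Theorem 2 we may work under $\mathbb Q$. By Lemma 2.2, for fixed $m$ and $v$,
$$\epsilon^{N+m}\phi_{N+m}\big(\epsilon(\tfrac N2+v)\big)\to\Phi(v-\tfrac m2),\qquad \epsilon^{N+m}\psi_{N+m}\big(\epsilon(\tfrac N2+v)\big)\to\chi(v-\tfrac m2).$$
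Insert these limits into (12) and into the one-slice kernel $\sum_{n<N}\psi_n(u)\psi_n(u')$, and drop the conjugation factor $(\epsilon\epsilon')^N$. Dominated convergence applies. For $m<0$ the first bound in (4) gives Gaussian decay in $m$. For $m\ge0$ the power of $q$ in (12) decays geometrically. This proves (a) and (b).

As $v\to+\infty$, $\chi(v)$ is asymptotic to a positive constant times $q^{v^2-v/2}$. So for large $v,w$ the series for $K^{+-}(v,w)$ is alternating, with terms strictly decreasing in absolute value. Its sum is nonzero. The covariance $-K^{+-}(v,w)^2$ of these two sites is therefore nonzero.

The one-slice kernel for finite $N$ is an orthogonal projection. Fatou's lemma gives
$$K^{++}(v,v)\ge\sum_wK^{++}(v,w)^2+\sum_wK^{+-}(v,w)^2 .$$
The last sum is positive for large $v$, so $(K^{++})^2\ne K^{++}$. ∎

## 9. Proof of Theorem 6

Define $\mu$ by $q^{4\mu^3/3}=1/\ell$. We must show that $\max|h_t|/\mu\to1$. Note that $N\ge\ell/2-2\sigma$.

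The block $B_t$ has height at most $1$ in absolute value, so $|h_t|\le|X_t\setminus B_t|+1$. By Theorem 1(c), the times within $\log\ell$ of $t_l$ or $t_r$ contribute $o(\mu)$ in probability. For the remaining times, Theorem 2 lets us work under $\mathbb Q$.

**One slice.** Under $\mathbb Q$, the function $\nu(r)$ of Lemma 4.1 has a direct meaning. For $r>N/2$ it counts the particles outside $B$ with $|v|>r$. For $r<N/2$ it counts the holes in $B$ with $|u|\le r$. So $\nu$ takes nonnegative integer values, and
$$\mathcal E(X)=\int_0^\infty\Big(4(r-\tfrac N2)_+\,\nu(r)+\nu(r)^2\Big)dr\ \ge\ \int_0^\infty\nu(r)\,dr=\sum_{u\in X\triangle B}\big||u|-\tfrac N2\big| .$$
For $\theta\in(0,1]$ it follows that
$$\sum_XC^{|X\setminus B|}q^{\theta\mathcal E(X)}\le\prod_u\big(1+Cq^{\theta||u|-N/2|}\big)\le C_\theta ,$$
where $C_\theta$ depends only on $q$ and $\theta$. By Lemma 4.1,
$$\mathbb Q(X=B)\ge1/C,\qquad \mathbb Q(\mathcal E(X)\ge E)\le C_\theta\,q^{(1-\theta)E}.\tag{16}$$
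The integral defining $\mathcal E$ is increasing in $\nu\ge0$. On the tent function $\nu_k(r)=(k-|r-N/2|)_+$, with $0\le k\le N/2$, it equals $\frac43k^3$.

**Upper bound.** Suppose $h\ge m\ge2$. Then there are at least $m-1$ particles above $B$, and at least $m-1$ holes at nonpositive sites of $B$. Sites are spaced by $1$, so $\nu\ge\nu_{m-2}$ almost everywhere. The case $h\le-m$ is symmetric. By (16),
$$\mathbb Q(|h_t|\ge m)\le C_\theta\,q^{(1-\theta)\frac43(m-2)^3}.$$
Fix $\gamma\in(0,1)$. Take $m=(1+\gamma)\mu$ and $\theta$ small. A union bound over $t$ gives $\max|h_t|<(1+\gamma)\mu$ with probability tending to one.

**Lower bound.** Let $m=\lfloor(1-\gamma)\mu\rfloor$. The configuration $B_t+m$ has $h\ge m-1$ and $\nu\le\nu_{m+1}$. By Lemma 4.1 and (16),
$$p_t:=\mathbb Q(X_t=B_t+m)\ge q^{\frac43(m+1)^3+O(m)}=\ell^{-(1-\gamma)^3+o(1)}.$$
Let $Y$ count the remaining times at which $X_t=B_t+m$. Then $\mathbb EY\to\infty$.

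The determinants $\det[\psi_{n_i}(u_j)]$, with $n_1<\dots<n_N$, form an orthonormal basis of the functions of $N$-point sets. The kernel $\Lambda^{-1}U(X,X')$ multiplies such a determinant by $\prod_i\lambda_{n_i}/\Lambda$. This factor is $1$ for $\Psi$ and at most $q^{1/2}$ for all the others. By (5),
$$|\operatorname{Cov}(f(X_s),g(X_t))|\le q^{|s-t|/2}\sqrt{\operatorname{Var}f(X_s)\,\operatorname{Var}g(X_t)} .$$
Hence $\operatorname{Var}Y\le\sum_{s,t}q^{|s-t|/2}\sqrt{p_sp_t}\le C\,\mathbb EY$. By Chebyshev's inequality, $Y\ge1$ with probability tending to one. ∎

**Relation to the barcode height.** Let $u_t\in(0,1]$ be the lowest positive site. By Theorem 1, with probability at least $1-C\ell q^{N/2}$ all sites with $|u|\le2$ are occupied throughout $[t_l,t_r]$. On this event, following the path through $u_t$ back one step gives
$$(h_t+u_t)-(h_{t-1}+u_{t-1})=\tfrac12-\eta_t .$$
So the centered partial sums of the barcode are increments of $-h$, up to an error of at most $1$. Their maximal fluctuation is therefore of order $(\log\ell)^{1/3}$. This proves and sharpens the conjecture in [KP, §7.5.3] that it grows more slowly than any power of $L$.
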